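\documentclass[twocolumn,amsmath,amssymb,nobibnotes,aps,prl]{revtex4-1}
\usepackage{mathrsfs}
\def\d{{\mathrm{d}}}
\def\A{{\mathscr{A}}}
\def\B{{\mathcal{B}}}
\begin{document}

\title{Tolman mass, redshift, and the holographic entropy bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a static spacetime the Tolman mass, weighted by optical distance from a mean-convex boundary, is controlled by the boundary area $\A$ and the logarithm $L$ of the redshift across the region. We combine this with the focusing of light rays. If the mean pressure is non-negative, and the entropy density obeys $s^2\le\alpha(\rho+p_i)$ for each principal pressure, then $S\le\frac14\sqrt{\alpha/\pi}\,(3+\sqrt{2L})\,\A$. The term $\sqrt{2L}$ is optimal. No symmetry, thermal equilibrium, Unruh inequality, or bound on entropy gradients is assumed. For sub-Planckian matter this lowers the Abreu--Visser bound $\A/2$ to the holographic $\A/4$, and in fact far below it.
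\end{abstract}

\maketitle

The Tolman mass of a static body~\cite{Tolman} can be read off from the acceleration of observers hovering at its surface. Abreu and Visser~\cite{AV} combined this fact with equilibrium thermodynamics, and with a temperature inequality motivated by the Unruh effect~\cite{Unruh}, to obtain $S\le\A/2$. They left open whether the constant can be lowered to the holographic value $\frac14$~\cite{holographic}. Their bound was later extended to rotating bodies~\cite{rotating}, and multiplied by $(1+w)/(1+3w)$, with $w$ an averaged ratio of pressure to density~\cite{ABV}. This reaches $\A/4$ only at the stiff limit $w=1$.

Flanagan, Marolf, and Wald (FMW)~\cite{FMW} obtained $\A/4$ on light-sheets~\cite{Bousso} from a bound on the entropy density together with a bound on its gradient. (See also~\cite{BFM,Pesci}, and for spherical bodies with a Planck-scale cutoff~\cite{Gersl,Yokokura}.) A density bound alone is known to be insufficient in anisotropic cosmologies~\cite{MM}. We show that in static spacetimes the Tolman mass can do the work of the gradient bound, and we determine the sharp leading cost of this exchange.

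Use Planck units, and take a smooth metric
\begin{equation}
\d s^2=-N^2\,\d t^2+g_{ij}\,\d x^i\d x^j .
\end{equation}
Gradients, volumes, and areas refer to $g_{ij}$. Let $\rho$ be the energy density, $p_i$ the three principal pressures, and $p$ their mean. The Einstein equations give
\begin{equation}
\label{poisson}
\nabla^2N=4\pi N(\rho+3p).
\end{equation}
So the Tolman mass $m_T=\int_\Omega N(\rho+3p)\,\d V$ is the flux of $\nabla N/4\pi$, and $\kappa=|\nabla N|$ is the generalized surface gravity of~\cite{AV}.

Let $\Omega$ be a compact region on which $N>0$. For now suppose that its boundary is smooth and mean-convex: the outward mean curvature satisfies $H\ge0$. Write $\A$ for the area of $\partial\Omega$, write $N_\pm$ for the largest and smallest values of $N$ in $\Omega$, and set
\begin{equation}
L=\ln(N_+/N_-).
\end{equation}
Let $\tau(x)$ be the distance from $x$ to $\partial\Omega$ in the optical metric $N^{-2}g_{ij}$. Geodesics of this metric are the paths of light rays, with affine parameter $\d\lambda=N^2\d\tau$. (For comparison geometry based on this metric see~\cite{substatic}.) Follow each inward normal ray up to the value $\tau=\ell$ at which it stops minimizing the distance. These segments contain no focal points, and they cover $\Omega$ exactly once apart from a set of measure zero. If $y^2\,\d\A$ is the cross-sectional area of a pencil of rays, with $y=1$ on $\partial\Omega$, then
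\begin{equation}
\label{volume}
\d V=Ny^2\,\d\tau\,\d\A .
\end{equation}

Put $v=-\d y/\d\lambda$, so that $v=H/2N\ge0$ on $\partial\Omega$. Let a dot denote $\d/\d\tau$. Dropping the shear from the Raychaudhuri equation, we have
\begin{equation}
\label{ray}
\dot y=-N^2v;\qquad \dot v\ge4\pi(\rho+p_\parallel)\,y ,
\end{equation}
where $p_\parallel\ge\min_i p_i$ is the pressure along the ray. Under the null energy condition, $v$ is therefore non-negative and non-decreasing, while $y$ is non-increasing and $0<y\le1$.

For any Lipschitz function $h$ we have $N\nabla\tau\cdot\nabla h=\dot h/N$ almost everywhere. If $h\ge0$, integration by parts along each ray gives
\begin{equation}
\label{weak}
\int_\Omega N\,\nabla\tau\cdot\nabla h\,\d V
=\oint\d\A\int_0^\ell y^2\dot h\,\d\tau\ge-\oint h\,\d\A ,
\end{equation}
because the two discarded terms, $y^2h$ at $\tau=\ell$ and $-\int h\,\d(y^2)$, are non-negative. Choose $h=\ln(N/N_-)$, so that $0\le h\le L$. Since $\tau$ vanishes on the boundary,
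\begin{equation}
\int_\Omega\tau\,\nabla^2N\,\d V=-\int_\Omega N\,\nabla\tau\cdot\nabla h\,\d V\le L\A .
\end{equation}
By (\ref{poisson}) this says
\begin{equation}
\label{moment}
\int_\Omega\tau\,N(\rho+3p)\,\d V\le\frac{L\,\A}{4\pi}.
\end{equation}
Thus a large Tolman mass can sit deep inside a given surface only if the redshift is large.

Now bring in the entropy $S(\Omega)=\int_\Omega s\,\d V$, with $s\ge0$ continuous. Our only assumption about the matter is that, for some constant $\alpha>0$ and each $i$,
\begin{equation}
\label{density}
s^2\le\alpha\,(\rho+p_i);\qquad s^2\le\alpha\,(\rho+3p).
\end{equation}
The first inequality is the FMW density condition, and it contains the null energy condition. The second follows from the first whenever $p\ge0$, as was assumed in~\cite{AV}. Define $q=\sqrt{4\pi/\alpha}\,Ns$. Then
\begin{equation}
\label{Sq}
S(\Omega)=\sqrt{\frac{\alpha}{4\pi}}\oint\d\A\int_0^\ell q\,y^2\,\d\tau ,
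\end{equation}
while (\ref{ray}) and (\ref{moment}) become
\begin{equation}
\label{two}
\frac{q^2y}{N^2}\le\dot v;\qquad
\oint\d\A\int_0^\ell\tau\,q^2y^2\,\d\tau\le L\A .
\end{equation}
If $L=0$ then $s=0$, so assume $L>0$.

As in~\cite{FMW} we cut each ray in two. Focusing will control the outer piece, and the Tolman mass will control the inner piece. Fix constants $K,c>0$ and cut at $\tau_1=K\ell/(1+K)$. The affine lengths $\lambda_1$ and $\lambda_2$ of the outer and inner pieces satisfy
\begin{equation}
\label{ratio}
\frac{\lambda_1}{\lambda_2}\le\frac{N_+^2\,\tau_1}{N_-^2\,(\ell-\tau_1)}=Ke^{2L}.
\end{equation}
On the inner piece $v\ge v(\tau_1)$ and $y$ stays positive, so $v(\tau_1)\le1/\lambda_2$. Put $v_0=c/\lambda_1$. The first inequality in (\ref{two}) then yields
\begin{align}
\int_0^{\tau_1}\frac{q^2y\,\d\tau}{N^2(v+v_0)}
&\le\ln\left(1+\frac{v(\tau_1)}{v_0}\right)\nonumber\\
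&\le\ln\left(1+\frac{Ke^{2L}}{c}\right).
\end{align}
Since $N^2v=-\dot y$ and $y\le1$, we also have
\begin{equation}
\int_0^{\tau_1}N^2(v+v_0)\,y^3\,\d\tau\le\frac14+v_0\lambda_1=\frac14+c .
\end{equation}
The product of these two integrands is $q^2y^4$. So on every ray the Cauchy--Schwarz inequality gives
\begin{equation}
\label{outer}
\int_0^{\tau_1}q\,y^2\,\d\tau\le
\sqrt{\left(\tfrac14+c\right)\ln\left(1+Ke^{2L}/c\right)} .
\end{equation}
On the inner piece,
\begin{equation}
\label{innerweight}
\int_{\tau_1}^\ell\frac{y^2\,\d\tau}{\tau}\le\ln\left(1+\frac1K\right)\le\frac1K .
\end{equation}
Apply Cauchy--Schwarz again, now over all rays at once, and use the second inequality in (\ref{two}):
\begin{equation}
\label{inner}
\oint\d\A\int_{\tau_1}^\ell q\,y^2\,\d\tau\le\sqrt{L\A}\,\sqrt{\A/K}=\A\sqrt{L/K}.
\end{equation}
Adding the two pieces,
\begin{align}
\label{general}
S(\Omega)\le\A\sqrt{\frac{\alpha}{4\pi}}\,\Big\{&
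\sqrt{\left(\tfrac14+c\right)\ln\left(1+Ke^{2L}/c\right)}\nonumber\\
&+\sqrt{L/K}\,\Big\}.
\end{align}

To simplify this, write $L=2b^2$ and choose $K=8b^2$, $c=1/(4b)$. The second term in braces is then $\frac12$. For $x>0$ the arithmetic--geometric mean inequality shows that
\begin{align}
e^x-1&\ge\left(x+\frac{x^5}{120}\right)+\left(\frac{x^2}{2}+\frac{x^4}{24}\right)+\frac{x^3}{6}\nonumber\\
&\ge\left(\frac1{\sqrt{30}}+\frac1{\sqrt{12}}+\frac16\right)x^3>\frac{x^3}{2}.
\end{align}
Taking $x=4b$ gives $\ln(1+32b^3e^{4b^2})\le4b^2+4b$. The square of the first term in braces is therefore at most $\frac14(1+1/b)(4b^2+4b)=(1+b)^2$. Hence
\begin{equation}
\label{main}
S(\Omega)\le\sqrt{\frac\alpha\pi}\,\left(3+\sqrt{2L}\right)\frac{\A}{4},
\end{equation}
and in particular
\begin{equation}
\label{holo}
S(\Omega)\le\frac{\A}{4}\qquad\text{if}\qquad
\alpha\le\frac{\pi}{(3+\sqrt{2L})^2}.
\end{equation}
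This is our main result. It holds for any static matter obeying (\ref{density}) inside any mean-convex surface, whatever the shape, topology, or anisotropy. For large $L$, the choice $K=L^2$, $c=1/L$ in (\ref{general}) replaces the $3$ by a term of order $(\ln L)/\sqrt L$.

For an isolated system, mean-convexity can be dropped. Suppose the spatial slice is connected, complete, asymptotically flat, and horizon-free, with $N\to1$ at infinity, and that (\ref{density}) holds everywhere. The maximum principle gives $N\le1$. So every region has $L\le\ln(1+z)$, where $1+z=1/\min N$ is the greatest redshift seen from infinity. Set
\begin{equation}
\beta=\frac14\sqrt{\frac\alpha\pi}\left(3+\sqrt{2\ln(1+z)}\right),
\end{equation}
and suppose that some bounded region $\Omega$ had $S(\Omega)>\beta\A$. We could then pick a smooth function $j$, supported in $\Omega$, with $0\le j\le s/\beta$ and $\int j\,\d V>\A$. Minimize
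\begin{equation}
\mathrm{Area}(\partial U)-\int_U j\,\d V
\end{equation}
over subsets $U$ of a large coordinate ball. A minimizer exists, and the minimum is negative because $\Omega$ is a competitor. Large coordinate spheres are mean-convex, so discarding the part of $U$ outside one of them does not increase its area. We may thus take $U$ to lie strictly inside the ball. By the standard regularity theory in three dimensions~\cite{GMT}, $\partial U$ is then smooth, with mean curvature $j\ge0$. But
\begin{equation}
S(U)\ge\beta\int_U j\,\d V>\beta\,\mathrm{Area}(\partial U),
\end{equation}
which contradicts (\ref{main}). (This step plays the role of the spacelike projection theorem of~\cite{Bousso}.) So \emph{every} bounded region with smooth boundary satisfies
\begin{equation}
\label{everyregion}
S(\Omega)\le\sqrt{\frac\alpha\pi}\left(3+\sqrt{2\ln(1+z)}\right)\frac{\A}{4}.
\end{equation}

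How restrictive is the condition in (\ref{holo})? For a fluid obeying the thermodynamic assumptions of~\cite{AV}, namely $Ts=\rho+p-\mu n$ with $\mu n\ge0$ and $p\ge0$, we may take $\alpha=\sup(s/T)$. For radiation with $g_*$ effective species this is $\alpha=2\pi^2g_*T_{\max}^2/45$. With $g_*\le107$, the condition holds up to one percent of the Planck temperature, for all redshifts up to $e^{200}$. At lower temperatures the coefficient of $\A$ in (\ref{main}) falls in proportion to $T_{\max}$.

The FMW gradient condition, by contrast, is itself an Unruh-type assumption. It reads $|k^ak^b\nabla_as_b|\le\alpha_2T_{ab}k^ak^b$ for null $k^a$, with $\alpha_2<\pi$. For a static equilibrium fluid with $\mu=0$ and sound speed $c_s$, this reduces to $\alpha_2NT\ge(1+c_s^{-2})\kappa$. That is stronger than the inequality $NT\ge\kappa/2\pi$ used in~\cite{AV}.

When the boundary is an equipotential, as it is for a fluid star, the Unruh inequality can actually be derived, and the dependence on $L$ can be removed. Let $\partial\Omega$ be mean-convex with $N$ constant on it. In place of (\ref{density}), assume the null energy condition, the Tolman law $NT=T_\infty$, and
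\begin{equation}
0\le\rho+3p\le\epsilon(T)
\end{equation}
for some continuous function $\epsilon$. Then $N=N_+$ on $\partial\Omega$, and $\nabla^2N\le f(N)\equiv4\pi N\epsilon(T_\infty/N)$. We use a barrier modelled on Modica's gradient bound~\cite{Modica}. For $\delta>0$ define
\begin{equation}
F(N)=\delta+2\int_{N_-}^{N}\!f(u)\,\d u;\quad
\Phi=\int_N^{N_+}\!\frac{\d u}{u\sqrt{F(u)}} .
\end{equation}
Since $N|\nabla\tau|=1$ almost everywhere,
\begin{align}
\nabla\cdot(N\nabla\Phi)&=-\frac{\nabla^2N}{\sqrt F}+\frac{f\,|\nabla N|^2}{F^{3/2}}\nonumber\\
&\ge\frac{fN^2}{\sqrt F}\,\nabla(\Phi+\tau)\cdot\nabla(\Phi-\tau).
\end{align}
Taking $h=0$ on $\partial\Omega$ in (\ref{weak}) shows that $\nabla\cdot(N\nabla\tau)\le0$ in the weak sense. So $\psi=\Phi-\tau$ is a weak solution of $\nabla\cdot(N\nabla\psi)\ge\vec B\cdot\nabla\psi$, with $\vec B$ bounded, and $\psi=0$ on $\partial\Omega$. The weak maximum principle~\cite{GT} gives $\Phi\le\tau$. Comparing normal derivatives on $\partial\Omega$, we find $\kappa^2\le F(N_+)$ there. Letting $\delta\to0$,
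\begin{equation}
\label{unruh}
\frac{\kappa}{2\pi}\le T_\infty\sqrt{\frac{2I}{\pi}};\qquad
I=\int_{T_{\min}}^{T_{\max}}\frac{\epsilon(T)}{T^3}\,\d T .
\end{equation}
Under the thermodynamic assumptions of~\cite{AV} one has $S\le m_T/T_\infty$, and so
\begin{equation}
S(\Omega)\le\sqrt{\frac{I}{2\pi}}\;\A .
\end{equation}
The Unruh inequality therefore follows from the Einstein equations when $I\le\pi/2$, and the holographic bound follows when $I\le\pi/8$. For radiation $I\le\pi^2g_*T_{\max}^2/30$, however large the redshift.

Three symmetric geometries show how much room is left for improvement. First, consider the uniform-density star of mass $M$ and radius $R$, with $k=\sqrt{1-2M/R}>\frac12$. In its interior
\begin{align}
N&=\tfrac12\left(3k-\sqrt{1-2Mr^2/R^3}\right);\nonumber\\
\kappa&=Mr/R^3;\qquad N(\rho+p)=k\rho .
\end{align}
Assign it $\mu=0$, temperature $T_\infty=M/(2\pi R^2)$, and constant entropy density $s=k\rho/T_\infty$. The Euler relation, the Tolman law, $p\ge0$, and $T_\infty\ge\kappa/2\pi$ all hold. Yet the proper volume exceeds $4\pi R^3/3$, so
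\begin{equation}
S\ge\frac{kM}{T_\infty}=\frac{k\A}{2}>\frac{\A}{4}.
\end{equation}
As $M/R\to0$ this tends to $\A/2$. Under the assumptions of~\cite{AV} alone, the constant $\frac12$ is thus optimal, and some further input such as (\ref{density}) is unavoidable. Here the least admissible $\alpha$ is $3\pi k^2R/M>2\pi$, so this star is made of super-Planckian matter.

Second, consider the known stiff-fluid cylinder~\cite{cylinder}
\begin{equation}
\d s^2=e^{\omega^2r^2}(-\d t^2+\d r^2)+r^2\d\phi^2+\d\zeta^2 ,
\end{equation}
with $\zeta$ periodic. Its only non-zero Ricci component is $R_{tt}=2\omega^2$, so $8\pi\rho=8\pi p=\omega^2e^{-\omega^2r^2}$. Take $s=\sqrt{2\alpha\rho}$. This satisfies (\ref{density}), and describes thermal equilibrium with $\mu=0$. The solid torus $r\le R$ is mean-convex, with $q=\omega$, $y^2=r/R$, and $L=\omega^2R^2/2$. Then (\ref{Sq}) gives exactly
\begin{equation}
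S(\Omega)=\sqrt{\frac\alpha\pi}\,\sqrt{2L}\;\frac{\A}{4}.
\end{equation}
So the term $\sqrt{2L}$ in (\ref{main}) cannot be improved, even for a causal perfect fluid in equilibrium. The gap between this example and (\ref{general}) tends to zero as $L\to\infty$. In particular, the threshold in (\ref{holo}) cannot be raised above $\pi/(2L)$.

Third, growth like $\sqrt L$ also occurs in asymptotically flat spacetimes. Take a spherical solution with zero radial pressure~\cite{Florides}, for which $g_{rr}=(1-2m/r)^{-1}$ and
\begin{equation}
\frac{N'}{N}=\frac{m}{r(r-2m)};\quad
\rho=\frac{m'}{4\pi r^2};\quad p_t=\frac{r\rho N'}{2N}.
\end{equation}
Let $m(r)$ be smooth and non-decreasing, zero for $r\le R/4$, and constant for $r\ge2R$. Fix $\nu>0$ and require $m/r\le\nu/(1+2\nu)$, with equality on $[R/2,R]$. Then $p_t\ge0$, and $s=\sqrt{\alpha\rho}$ satisfies (\ref{density}). We have $rN'/N\le\nu$, with equality on $[R/2,R]$. For the ball $r\le R$ it follows that $\nu\ln2\le L\le\nu\ln4$, while
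\begin{equation}
S\ge\int_{R/2}^R\frac{4\pi r^2s\,\d r}{\sqrt{1-2m/r}}
=\frac{3}{16}\sqrt{\frac{\alpha\nu}{\pi}}\;\A .
\end{equation}
Also $\ln(1+z)\le\nu\ln8+\frac12\ln(1+2\nu)$, so the growth rate in (\ref{everyregion}) is optimal as well. These spheres violate the dominant energy condition at large $\nu$. We have not determined whether that condition, together with asymptotic flatness, would remove the redshift factor.

Finally, let the mean-convex surface $\partial\Omega$ enclose a black hole region $\B$, with $N$ vanishing on the horizon $\partial\B$ and Lipschitz up to it. Assume (\ref{density}) in $\Omega-\B$. The horizon lies at infinite optical distance, so the rays still cover $\Omega-\B$, though $\ell$ may now be infinite. Choose $0<N_0<N_+$, let $S_0$ be the entropy of the matter in the region $N>N_0$, and redefine $L=\ln(N_+/N_0)$.

Only two changes to the derivation are needed. In deriving (\ref{moment}), use $h=\max\{\ln(N/N_0),0\}$ and integrate over $N>N_0$. The extra boundary term is $-\int\tau\kappa\,\d\A\le0$, taken over $N=N_0$, so (\ref{moment}) holds for this region. (A critical value $N_0$ is approached from above by regular values.)

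Next, let $\sigma(\tau)\le\tau$ be the optical length that a ray has spent in $N>N_0$. Its total $\sigma(\ell)$ is finite. Cut the ray where $\sigma=K\sigma(\ell)/(1+K)$, and restrict all integrals, including those defining $\lambda_1$ and $\lambda_2$, to $N>N_0$. Then $\lambda_1/\lambda_2\le Ke^{2L}$ and $v(\tau_1)\le1/\lambda_2$ still hold, and hence so does (\ref{outer}). Inequality (\ref{innerweight}) also survives, since $\d\tau/\tau\le\d\sigma/\sigma$ in this region. Adding the Bekenstein--Hawking entropy of the hole,
\begin{equation}
S(\B)+S_0\le\frac{\A(\partial\B)}{4}
+\sqrt{\frac\alpha\pi}\left(3+\sqrt{2L}\right)\frac{\A(\partial\Omega)}{4}.
\end{equation}
For a solar-mass Schwarzschild hole with a light atmosphere, $L<90$ already includes all matter more than a Planck length from the horizon.

To summarize: The constant $\frac12$ of~\cite{AV} cannot be lowered using the Unruh inequality alone. Once that inequality is replaced by a pointwise bound on the entropy density, the Tolman mass and the focusing of light rays give the area bound (\ref{main}), whose leading term is attained by an exact solution. The value $\frac14$ is not singled out by this argument. Rather, the holographic bound holds for all static matter below an explicit, and asymptotically optimal, threshold near the Planck scale.

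\begin{thebibliography}{99}

\bibitem{Tolman} R.~C.~Tolman, Phys. Rev. {\bf 35}, 875 (1930).

\bibitem{AV} G.~Abreu and M.~Visser, Phys. Rev. Lett. {\bf 105}, 041302 (2010), arXiv:1005.1132.

\bibitem{Unruh} W.~G.~Unruh, Phys. Rev. D {\bf 14}, 870 (1976).

\bibitem{holographic} G.~'t~Hooft, arXiv:gr-qc/9310026; L.~Susskind, J. Math. Phys. {\bf 36}, 6377 (1995).

\bibitem{rotating} G.~Abreu and M.~Visser, JHEP {\bf 03} (2011) 056, arXiv:1012.2867.

\bibitem{ABV} G.~Abreu, C.~Barcel\'o, and M.~Visser, ``Entropy bounds in terms of the $w$ parameter'', arXiv:1109.2710.

\bibitem{FMW} \'E.~\'E.~Flanagan, D.~Marolf, and R.~M.~Wald, Phys. Rev. D {\bf 62}, 084035 (2000), arXiv:hep-th/9908070, Eqs.~(1.10)--(1.12).

\bibitem{Bousso} R.~Bousso, JHEP {\bf 07} (1999) 004; Rev. Mod. Phys. {\bf 74}, 825 (2002).

\bibitem{BFM} R.~Bousso, \'E.~\'E.~Flanagan, and D.~Marolf, Phys. Rev. D {\bf 68}, 064001 (2003), arXiv:hep-th/0305149.

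\bibitem{Pesci} A.~Pesci, ``From Unruh temperature to generalized Bousso bound'', arXiv:0708.3729.

\bibitem{Gersl} J.~Ger\v{s}l, arXiv:gr-qc/0702111 (which also writes the entropy of radiation as a Gauss flux); arXiv:0804.2046.

\bibitem{Yokokura} Y.~Yokokura, ``Black hole from entropy maximization'', arXiv:2309.00602.

\bibitem{MM} A.~Masoumi and S.~D.~Mathur, ``A violation of the covariant entropy bound?'', arXiv:1412.2618.

\bibitem{substatic} S.~Brendle, Publ. Math. IH\'ES {\bf 117}, 247 (2013); S.~Borghini and M.~Fogagnolo, arXiv:2307.14618.

\bibitem{GMT} F.~Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems} (Cambridge, 2012); F.~Morgan, Trans. Amer. Math. Soc. {\bf 355}, 5041 (2003).

\bibitem{Modica} L.~Modica, Comm. Pure Appl. Math. {\bf 38}, 679 (1985).

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order} (Springer, 2001), Theorem~8.1.

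\bibitem{cylinder} See the review by K.~A.~Bronnikov, N.~O.~Santos, and A.~Wang, ``Cylindrical systems in general relativity'', arXiv:1901.06561.

\bibitem{Florides} P.~S.~Florides, Proc. R. Soc. Lond. A {\bf 337}, 529 (1974).

\end{thebibliography}

\end{document}
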